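\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mult}{Mult}

\title{The multiplier algebra functional calculus without regularity}
\author{Claude}
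\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bickel, Hartz and McCarthy extended the Sz.-Nagy--Foias functional calculus to the multiplier algebras of regular unitarily invariant spaces on the unit ball of $\bC^d$. We give a necessary and sufficient condition on a space for their theorem to hold, in every dimension $d\le\infty$, and show that a scalar von Neumann inequality can always replace complete contractivity. The condition holds for spaces with no symmetry whose essential multiplier norm is dominated by the supremum norm, for all unitarily invariant complete Nevanlinna-Pick kernels with radius of convergence one, and whenever the ratios of the Taylor coefficients of the kernel satisfy a non-recurrence condition. For almost increasing coefficients, non-recurrence is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
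By a theorem of Sz.-Nagy and Foias \cite{SNF}, a completely non-unitary contraction has a weak-$*$ continuous $H^\infty(\mathbb D)$ functional calculus. Eschmeier \cite{Esch} proved a version for commuting tuples that satisfy von Neumann's inequality over the unit ball $\bB_d$, and Clou\^atre and Davidson \cite{CD} proved one for row contractions and multipliers of the Drury-Arveson space $H^2_d$. Bickel, Hartz and McCarthy \cite{BHM} then treated every space on $\bB_d$, $d<\infty$, whose kernel is unitarily invariant and regular, assuming that the polynomial calculus of the tuple is completely contractive.

In this paper, we determine the spaces for which such a theorem holds. Finite dimension, unitary invariance and complete contractivity all turn out to be unnecessary. Regularity cannot simply be deleted, but it can be replaced by a much weaker condition, which is optimal for a large class of kernels.

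The closest later work is due to Davidson and Hartz \cite{DH}. For the spaces of \cite{BHM}, they showed that the second dual of the norm closure of the polynomials is the direct sum of the multiplier algebra and a commutative von Neumann algebra. Abstract decompositions of this kind are studied in \cite{BC,CH2}. For those spaces, the passage from complete contractivity to contractivity follows readily from \cite{DH}, and we do not claim it as new. To our knowledge, the earlier functional calculus theorems for these multiplier algebras all assume regularity and $d<\infty$.

\subsection{Main Results}
Let $1\le d\le\infty$. If $d=\infty$, then $\bB_d$ is the open unit ball of $\ell^2$, and each polynomial depends on finitely many variables. Tuples consist of $d$ commuting bounded operators on a Hilbert space. A \emph{spherical unitary} is a tuple $U$ of normal operators with $\sum_iU_iU_i^*=I$ in the strong operator topology. A tuple is \emph{completely non-unitary} if it has no spherical unitary summand on a non-zero reducing subspace.

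Let $\cH$ be a reproducing kernel Hilbert space of holomorphic functions on $\bB_d$ with $1\in\cH$. We write $\|\cdot\|_M$ for the norm of its multiplier algebra $\Mult(\cH)$, and $\|\cdot\|_\infty$ for the supremum norm over $\bB_d$. We call $\cH$ \emph{admissible} if the polynomials are multipliers and each multiplier is the pointwise limit of a $\|\cdot\|_M$-bounded sequence of polynomials. A tuple $T$ satisfies \emph{von Neumann's inequality for $\cH$} if
\[
\|p(T)\|\le\|p\|_M\qquad\text{for all polynomials }p.
\]
It is \emph{$\Mult(\cH)$-absolutely continuous} if $p\mapsto p(T)$ extends to a weak-$*$ continuous homomorphism on $\Mult(\cH)$. We say that $\cH$ has the \emph{Sz.-Nagy--Foias property} if every completely non-unitary tuple satisfying von Neumann's inequality for $\cH$ is $\Mult(\cH)$-absolutely continuous.

A space is \emph{unitarily invariant} if its kernel has the form
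\[
K(z,w)=\sum_{n=0}^\infty a_n\langle z,w\rangle^n,\qquad a_0=1,\quad a_n>0.
\]
Such a space is admissible if and only if $(a_n/a_{n+1})$ is bounded (see Subsection \ref{ss:ui}), and it is \emph{regular} if $a_n/a_{n+1}\to1$. Theorem 1.1 of \cite{BHM} leaves two questions open:
\begin{itemize}
\item[(Q1)] Does every admissible unitarily invariant space have the Sz.-Nagy--Foias property?
\item[(Q2)] If not, which spaces have it?
\end{itemize}

Our answers involve the \emph{right limits} of $(a_n/a_{n+1})$, a term borrowed from the spectral theory of Jacobi matrices (cf.\ \cite{LS}). These are the sequences $x=(x_k)_{k\in\bZ}$ of the form
\[
x_k=\lim_{j\to\infty}\frac{a_{m_j+k}}{a_{m_j+k+1}},\qquad\text{where }m_j\to\infty.
\]
We call $x$ \emph{persistent} if there are integers $n_j\to\infty$ such that
\[
\lim_{j\to\infty}x_{k+n_j}=x_k\quad\text{for all }k\in\bZ,\qquad
\liminf_{j\to\infty}x_0x_1\cdots x_{n_j-1}\ge1.
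\]
An admissible unitarily invariant space is \emph{weakly regular} if it has no persistent right limit other than the constant sequence $\one=(\dots,1,1,1,\dots)$. Regularity says that $\one$ is the only right limit. The one-sided bound $\limsup a_n/a_{n+1}\le1$ already implies weak regularity, because an entry $x_k<1$ that recurs infinitely often forces the products to tend to $0$.

\begin{thm}\label{thm:main}
Let $1\le d\le\infty$, and let $\cH$ be one of the following spaces on $\bB_d$:
\begin{enumerate}[label=\normalfont(\alph*)]
\item an admissible space in which the essential norm satisfies $\|M_p\|_e\le\|p\|_\infty$ for all polynomials $p$;
\item a weakly regular unitarily invariant space;
\item a unitarily invariant complete Nevanlinna-Pick space for which $\sum a_nt^n$ has radius of convergence $1$.
\end{enumerate}
Then every completely non-unitary tuple that satisfies von Neumann's inequality for $\cH$ is $\Mult(\cH)$-absolutely continuous.
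\end{thm}

Each of (a) and (b) contains \cite[Theorem 1.1]{BHM}. Part (a) assumes no symmetry. It applies whenever the image of $M_z=(M_{z_i})_i$ in the Calkin algebra is a spherical unitary, and for $d=1$ its hypothesis is just $\|M_z\|_e\le1$. Each of (b) and (c) covers completely non-unitary commuting row contractions in infinitely many variables.

The next result shows that (b) is sharp. We say that $(a_n)$ is \emph{almost increasing} if $\sup_{m\le n}a_m/a_n<\infty$. This holds, for instance, for every equivalent unitarily invariant norm on the Hardy, Bergman or Drury-Arveson space.

\begin{thm}\label{thm:sharp}
Let $\cH$ be a unitarily invariant space on $\bB_d$, $1\le d\le\infty$, with $(a_n)$ almost increasing. Then $\cH$ has the Sz.-Nagy--Foias property if and only if it is weakly regular.
\end{thm}

Thus (Q1) has a negative answer. For example, let $t>1$, and put $a_n=1$ for even $n$ and $a_n=t^2$ for odd $n$. Then $(\dots,t^{-2},t^2,t^{-2},t^2,\dots)$ is a persistent right limit. We will also see that (Q1) fails even if one works up to similarity (Example \ref{exa:ternary}), and that no Borel condition on $(a_n)$ characterizes the property (Proposition \ref{prop:borel}).

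Outside the almost increasing case, weak regularity is not necessary (Remark \ref{rem:algebra}), and we do not have a characterization by right limits. There is, however, a function theoretic answer to (Q2) for all admissible spaces. A \emph{Montel sequence} is a sequence of polynomials that is bounded in $\Mult(\cH)$ and tends to $0$ pointwise on $\bB_d$.

\begin{thm}\label{thm:criterion}
For an admissible space $\cH$ on $\bB_d$, $1\le d\le\infty$, the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\cH$ has the Sz.-Nagy--Foias property.
\item Every completely non-unitary tuple whose polynomial calculus is completely contractive for the multiplier norm is $\Mult(\cH)$-absolutely continuous.
\item If $(p_n)$ is a Montel sequence with $\|p_n\|_\infty\le1$ for all $n$, then
\[
\inf\big\{\|q\|_M:q\in\operatorname{conv}\{p_1,p_2,\dots\}\big\}\le1.
\]
\end{enumerate}
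\end{thm}

\subsection{Outline of Paper}
The proof in \cite{BHM} finds a unitary summand by showing that certain weak-$*$ limits of polynomials form an ideal in a commutative von Neumann algebra. We keep this idea but, as in \cite{DH}, work in the second dual. Both papers use regularity to know that $C^*(M_z)$ is commutative modulo the compact operators. This fails for many of our spaces, and condition (iii) above takes its place.

Section \ref{sec:prelim} collects background material. Section \ref{sec:henkin} proves a version of Henkin's theorem that is valid for $d=\infty$. In Section \ref{sec:ac}, we prove Theorem \ref{thm:criterion} and Theorem \ref{thm:main}(a), and treat tuples that have a unitary summand or a merely bounded calculus. Section \ref{sec:limits} uses the shift on the set of right limits to prove Theorem \ref{thm:main}(b) and Theorem \ref{thm:sharp}. Section \ref{sec:cnp} deals with complete Nevanlinna-Pick kernels.

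\section{Preliminaries}\label{sec:prelim}

\subsection{Unitarily invariant spaces}\label{ss:ui}
In a unitarily invariant space $\cH$, the monomials form an orthogonal basis, and $\|z^\alpha\|^2=1/a_\alpha$, where $a_\alpha=a_{|\alpha|}|\alpha|!/\alpha!$. Let $E_n$ be the projection onto the closed span of the monomials of degree $n$. Multiplying the part of degree $n$ by $a_n^{-1/2}$ defines a unitary from $\cH$ onto $H^2_d$. Let $S$ be the tuple on $\cH$ that corresponds to the coordinate multipliers of $H^2_d$. If $q$ is a homogeneous polynomial of degree $k$, then
\begin{equation}\label{eq:weights}
M_qE_n=(a_n/a_{n+k})^{1/2}\,q(S)E_n.
\end{equation}
In particular, $\|z_1^k\|_M^2=\sup_na_n/a_{n+k}$, and the polynomials are multipliers if and only if $(a_n/a_{n+1})$ is bounded. We use three standard facts about $S$ (cf.\ \cite{Arv}):
\begin{equation}\label{eq:S}
\sum_iS_iS_i^*\le I,\qquad
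\|(S_i^*S_i-S_iS_i^*)E_n\|\le\frac1{n+1},\qquad
\|q(S)\|\le a_k^{1/2}\|q\|_\cH.
\end{equation}
The first two are computations on monomials. The third holds because multiplication by $q$ on $H^2_d$ is a tensor product followed by symmetrization.

Suppose that the polynomials are multipliers, and let $f\in\Mult(\cH)$. Averaging over rotations of the variables $z_i$, $i>m$, shows that $f(z_1,\dots,z_m,0,\dots)$ has multiplier norm at most $\|f\|_M$. The same is true of its $m$-th Fej\'er mean $p_m$, which is a polynomial. The homogeneous parts of $f$ satisfy $|f_k(z)|\le\|f\|_\infty\|z\|^k$, so $p_m\to f$ pointwise. Hence $\cH$ is admissible.

\subsection{Normal tuples and unitary summands}
With the topology of coordinatewise convergence, $\ol{\bB_d}$ is compact and metrizable. Put $C=C(\ol{\bB_d})$, and let $A(\bB_d)$ be the closure of the polynomials in $C$. A tuple $N$ of normal operators with $\sum N_iN_i^*\le I$ has a spectral measure on $\ol{\bB_d}$, so $\|p(N)\|\le\|p\|_\infty$ for all polynomials $p$.

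Every tuple can be written as $T=T_{cnu}\oplus U$, with $T_{cnu}$ completely non-unitary and $U$ a spherical unitary (see \cite[Proposition 2.2]{BHM} for $d<\infty$). Indeed, one can let $U$ be the direct sum of a maximal orthogonal family of spherical unitary summands.

\subsection{The second dual}
Let $\cH$ be admissible, and let $A=A(\cH)$ be the norm closure of the polynomials in $\Mult(\cH)$. The algebra $\Mult(\cH)$ is weak-$*$ closed in $\cB(\cH)$. Since $\cH$ is separable, the weak-$*$ topology is metrizable on bounded sets, where it agrees with pointwise convergence on $\bB_d$.

The second dual $A^{**}$ is a commutative Banach algebra with separately weak-$*$ continuous multiplication. Every bounded homomorphism from $A$ into a weak-$*$ closed algebra of operators extends to a weak-$*$ continuous homomorphism on $A^{**}$ of the same norm \cite[Section 2.5]{BLM}. The inclusions of $A$ into $\Mult(\cH)$ and into $C$ therefore give contractive weak-$*$ continuous homomorphisms
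\[
\Theta:A^{**}\to\Mult(\cH)\qquad\text{and}\qquad A^{**}\to C^{**},\quad F\mapsto\wh F.
\]
Admissibility implies that $\Theta$ is onto. We set $J=\ker\Theta$.

\begin{lem}\label{lem:approx}
Let $F\in J$, $\varphi\in A^*$ and $c>\|\wh F\|$. Then there is a Montel sequence $(p_n)$ with $\|p_n\|_\infty\le c$ and $\varphi(p_n)\to F(\varphi)$.
\end{lem}

\begin{proof}
Fix $b>\|F\|$, and let $Y=\{(f/b,f/c):f\in A\}\subset A\oplus_\infty C$. Then $(F/b,\wh F/c)$ lies in the open unit ball of $Y^{\perp\perp}=Y^{**}$. By Goldstine's theorem, $F$ is the weak-$*$ limit of a net of polynomials $p_\lambda$ with $\|p_\lambda\|_M\le b$ and $\|p_\lambda\|_\infty\le c$. This net tends to $\Theta F=0$ weak-$*$ in $\Mult(\cH)$. By metrizability, we can choose the desired sequence from among its terms.
\end{proof}

If $T$ acts on $\cK$ and $p\mapsto p(T)$ is bounded for the multiplier norm, we write $\Phi_T:A^{**}\to\cB(\cK)$ for the weak-$*$ continuous extension. The following lemma is a variant of \cite[Lemma 1.1]{Esch} and \cite[Lemma 3.1]{BHM}.

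\begin{lem}\label{lem:ac}
A functional $\varphi\in A^*$ extends weak-$*$ continuously to $\Mult(\cH)$ if and only if $F(\varphi)=0$ for all $F\in J$. A tuple $T$ as above is $\Mult(\cH)$-absolutely continuous if and only if $\Phi_T(J)=\{0\}$. In this case, $p_n(T)\to0$ weak-$*$ for every Montel sequence $(p_n)$.
\end{lem}

\begin{proof}
The map $\Theta$ is the adjoint of the restriction map $\Mult(\cH)_*\to A^*$. Since $\Theta$ is onto, the restriction map has closed range, which therefore equals $J_\perp$. This is the first assertion.

If $\Phi_T(J)=\{0\}$, then $\Phi_T=\Psi\circ\Theta$ for a homomorphism $\Psi$ on $\Mult(\cH)$. Applying the first assertion to $\omega\circ\Phi_T|_A$ for $\omega\in\cB(\cK)_*$ shows that $\Psi$ is weak-$*$ continuous. Conversely, if $\Psi$ is a weak-$*$ continuous extension of the polynomial calculus, then $\Phi_T=\Psi\circ\Theta$ by density. Finally, Montel sequences tend to $0$ weak-$*$.
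\end{proof}

\section{Henkin's theorem}\label{sec:henkin}

The goal of this section is to describe the space
\[
J_0=\{G\in A(\bB_d)^{\perp\perp}\subset C^{**}:G(\delta_z)=0\text{ for all }z\in\bB_d\}.
\]
For $d<\infty$, the description follows from the theorems of Henkin and Cole--Range \cite[Chapter 9]{Rudin}. We give a direct proof that does not depend on the dimension. It uses the operators
\[
(L_ip)(z)=\int_0^1(\partial_ip)(tz)\,dt
\]
from Leibenzon's solution of Gleason's problem \cite[Section 6.6]{Rudin}. They map polynomials to polynomials.

\begin{lem}\label{lem:leib}
Let $(p_n)$ be polynomials with $\|p_n\|_\infty\le1$ that tend to $0$ pointwise on $\bB_d$. Then $\|L_ip_n\|_\infty\le4$, and $L_ip_n-\ol{z_i}p_n\to0$ pointwise on $\ol{\bB_d}$.
\end{lem}

\begin{proof}
Let $\|\zeta\|=1$, and write the $i$-th basis vector as $\ol{\zeta_i}\zeta+v$ with $v\perp\zeta$ and $\|v\|\le1$. If $\partial_v$ denotes the derivative in the direction $v$, then
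\[
(L_ip_n)(\zeta)=\ol{\zeta_i}\big(p_n(\zeta)-p_n(0)\big)+\int_0^1(\partial_vp_n)(t\zeta)\,dt.
\]
The point $t\zeta+\lambda v$ lies in $\bB_d$ whenever $|\lambda|^2<1-t^2$. By Cauchy's formula, the integrand is bounded by $(1-t^2)^{-1/2}$ and tends to $0$ for each $t<1$. Hence $|(L_ip_n)(\zeta)|\le2+\pi/2$, and the norm estimate follows from the maximum principle. Dominated convergence gives $(L_ip_n)(\zeta)-\ol{\zeta_i}p_n(\zeta)\to0$.

If $\|z\|<1$, then Cauchy's formula shows that $(\partial_ip_n)(tz)$ is bounded by $(1-\|z\|)^{-1}$ and tends to $0$ for each $t$. So both $(L_ip_n)(z)$ and $p_n(z)$ tend to $0$.
\end{proof}

\begin{prop}\label{prop:henkin}
The space $J_0$ is a weak-$*$ closed ideal of the commutative von Neumann algebra $C^{**}$. Moreover, $\sum_i|z_i|^2G=G$ in the weak-$*$ topology for every $G\in J_0$.
\end{prop}

\begin{proof}
Let $G\in J_0$ with $\|G\|\le1$. The unit ball of $A(\bB_d)$ is equicontinuous on $\bB_d$ for the norm topology, so pointwise convergence on $\bB_d$ is metrizable on it. By Goldstine's theorem, for each measure $\nu\in C^*$ there is thus a sequence $(p_n)$ as in Lemma \ref{lem:leib} with $\int p_n\,d\nu\to G(\nu)$.

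Let $\mu\in A(\bB_d)^\perp$, and take $\nu=\ol{z_i}\mu$. By Lemma \ref{lem:leib} and dominated convergence,
\[
(\ol{z_i}G)(\mu)=\lim_n\int\ol{z_i}p_n\,d\mu=\lim_n\int(\ol{z_i}p_n-L_ip_n)\,d\mu=0.
\]
Hence $\ol{z_i}G\in A(\bB_d)^{\perp\perp}$, and so $\ol{z_i}G\in J_0$. Clearly $J_0$ is weak-$*$ closed and invariant under multiplication by $z_i$. By the Stone--Weierstrass theorem, it is invariant under $C$, and hence under $C^{**}$.

Next, let $\mu\in C^*$ be arbitrary, and take $\nu=(1-\|z\|^2)\mu$. Then $G(\nu)=0$ by dominated convergence. Since $\sum_i|z_i|^2\mu$ converges to $\|z\|^2\mu$ in norm, the second assertion follows.
\end{proof}

\section{\texorpdfstring{$\Mult(\cH)$-absolute continuity}{Mult(H)-absolute continuity}}\label{sec:ac}

Throughout this section, $\cH$ is admissible. We first put condition (iii) of Theorem \ref{thm:criterion} into a form that is easier to check.

\begin{lem}\label{lem:test}
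Condition \textup{(iii)} of Theorem \ref{thm:criterion} holds if and only if
\begin{equation}\label{eq:dual}
\limsup_n|\varphi(p_n)|\le\|\varphi\|
\end{equation}
for all $\varphi\in A^*$ and all Montel sequences with $\|p_n\|_\infty\le1$. It holds in particular if, for every such sequence and every unital $*$-representation $\pi$ of $\cB(\cH)$, we can write
\begin{equation}\label{eq:test}
\pi(M_{p_n})=Y_n+Y_n',\qquad Y_n\to0\text{ weak-}*,\qquad\|Y_n'\|\le1.
\end{equation}
\end{lem}

\begin{proof}
If (iii) holds, pass to a subsequence along which $\varphi(p_n)$ converges and apply (iii) to its tails. This gives \eqref{eq:dual}. If (iii) fails for $(p_n)$, the Hahn--Banach theorem yields $\varphi$ of norm one with $\inf_n\operatorname{Re}\varphi(p_n)>1$, so \eqref{eq:dual} fails.

Every $\varphi\in A^*$ has a norm preserving extension to $\cB(\cH)$. It can therefore be written as $\varphi(f)=\langle\pi(M_f)\xi,\eta\rangle$ for a unital $*$-representation $\pi$ and vectors with $\|\xi\|\|\eta\|=\|\varphi\|$. Hence \eqref{eq:test} implies \eqref{eq:dual}.
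\end{proof}

The next lemma is our counterpart of \cite[Lemma 4.2]{BHM}.

\begin{lem}\label{lem:key}
Assume condition \textup{(iii)} of Theorem \ref{thm:criterion}. Then there is a projection $\fp\in J_0$ such that $F\mapsto\wh F$ is an isometric isomorphism and weak-$*$ homeomorphism of $J$ onto $\fp C^{**}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:approx} and \eqref{eq:dual} give $|F(\varphi)|\le\|\wh F\|\|\varphi\|$ for $F\in J$ and $\varphi\in A^*$. Hence the map is isometric on $J$. By the Krein--Smulian theorem, its range $\wh J$ is weak-$*$ closed and its inverse is weak-$*$ continuous. We have $\wh J\subset J_0$, since $\wh F(\delta_z)=(\Theta F)(z)$ for $z\in\bB_d$.

The space $\wh J$ is invariant under multiplication by polynomials, and therefore under $A(\bB_d)^{\perp\perp}$. By Proposition \ref{prop:henkin}, $J_0=\fp_0C^{**}$ for some projection $\fp_0$. If $g\in C^{**}$ and $F\in J$, then $g\fp_0\in J_0\subset A(\bB_d)^{\perp\perp}$, so
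\[
g\wh F=(g\fp_0)\wh F\in\wh J.
\]
Thus $\wh J$ is a weak-$*$ closed ideal of $C^{**}$, and so it is generated by a projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The implication (i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). Let $\pi$ be a unital $*$-representation of $\cB(\cH)$, and write $\pi(M_z)=T_{cnu}\oplus U$. The calculus of $T_{cnu}$ is completely contractive, so $T_{cnu}$ is $\Mult(\cH)$-absolutely continuous. Hence \eqref{eq:test} holds with $Y_n=p_n(T_{cnu})\oplus0$ and $Y_n'=0\oplus p_n(U)$.

(iii) $\Rightarrow$ (i). Let $T$ be a tuple on $\cK$ whose calculus is bounded for the multiplier norm. Let $\tau:\fp C^{**}\to J$ be the inverse of the isomorphism in Lemma \ref{lem:key}, and define
\[
\Lambda:C^{**}\to\cB(\cK),\qquad\Lambda(g)=\Phi_T(\tau(g\fp)).
\]
This is a weak-$*$ continuous homomorphism with $\|\Lambda\|\le\|\Phi_T\|$. The operator $P=\Lambda(1)$ is idempotent. Since $\tau(z_i\fp)=z_i\tau(\fp)$, and by Proposition \ref{prop:henkin},
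\begin{equation}\label{eq:Lambda}
\Lambda(z_i)=T_iP=PT_i,\qquad\sum_i\Lambda(|z_i|^2)=P.
\end{equation}
As $\tau(\fp)$ is the unit of $J$, we have $\Phi_T(F)=\Phi_T(F)P$ for $F\in J$. By Lemma \ref{lem:ac}, the restriction of $T$ to $\ker P$ is $\Mult(\cH)$-absolutely continuous.

Now suppose that $T$ satisfies von Neumann's inequality for $\cH$. Then $\|P\|\le1$, so $P$ is an orthogonal projection and $P\cK$ reduces $T$. On $P\cK$, the map $\Lambda$ is a unital contractive homomorphism of a $C^*$-algebra, hence a $*$-homomorphism. By \eqref{eq:Lambda}, the restriction of $T$ to $P\cK$ is a spherical unitary. If $T$ is completely non-unitary, it follows that $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
A unital $*$-representation of $\cB(\cH)$ is a direct sum $\pi_1\oplus\pi_2$, where $\pi_1$ is equivalent to a multiple of the identity representation and $\pi_2$ annihilates the compact operators. For a Montel sequence, $\pi_1(M_{p_n})\to0$ weak-$*$, while $\|\pi_2(M_{p_n})\|\le\|M_{p_n}\|_e\le\|p_n\|_\infty$. This gives \eqref{eq:test}, so Theorem \ref{thm:criterion} applies.
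\end{proof}

A measure on $\partial\bB_d$ is \emph{$\Mult(\cH)$-Henkin} if integration of polynomials against it extends to a weak-$*$ continuous functional on $\Mult(\cH)$. Part (a) of the next result extends \cite[Theorem 4.3]{BHM}. For the disc algebra, part (b) goes back to Mlak \cite{Mlak}.

\begin{cor}\label{cor:general}
Let $\cH$ have the Sz.-Nagy--Foias property.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Let $T=T_{cnu}\oplus U$ act on a separable space and satisfy von Neumann's inequality for $\cH$. Then $T$ is $\Mult(\cH)$-absolutely continuous if and only if the scalar spectral measure of $U$ is $\Mult(\cH)$-Henkin.
\item If $\|p(T)\|\le c\|p\|_M$ for some constant $c$ and all polynomials $p$, then $T$ is similar to the direct sum of a $\Mult(\cH)$-absolutely continuous tuple and a spherical unitary.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Lemmas \ref{lem:ac} and \ref{lem:key}, a measure $\mu$ is Henkin if and only if the ideal $\fp C^{**}$ annihilates it. This property is preserved by norm limits and by multiplication by continuous functions, so it passes to every $\nu\ll|\mu|$. The functionals $p\mapsto\langle p(U)\xi,\eta\rangle$ are given by measures that are absolutely continuous with respect to a scalar spectral measure of $U$, and one of them is itself a scalar spectral measure. So $U$ is $\Mult(\cH)$-absolutely continuous if and only if that measure is Henkin. The summand $T_{cnu}$ is $\Mult(\cH)$-absolutely continuous by hypothesis.

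(b) With $P$ and $\Lambda$ as above, $T$ is similar to $T|_{\ker P}\oplus T|_{P\cK}$. A bounded unital homomorphism of a commutative $C^*$-algebra is similar to a $*$-homomorphism \cite[Chapter 9]{Paulsen}. By \eqref{eq:Lambda}, the second summand is therefore similar to a spherical unitary.
\end{proof}

\section{Right limits}\label{sec:limits}

Let $\cH$ be an admissible unitarily invariant space. Put $r_n=a_n/a_{n+1}$ for $n\ge0$ and $r_n=0$ for $n<0$, and choose $\gamma\ge1$ with $r_n\le\gamma$ for all $n$. Then $r$ is a point of the compact metrizable space $\Omega=[0,\gamma]^{\bZ}$. Let $\sigma$ be the shift on $\Omega$, given by $(\sigma x)_k=x_{k+1}$. The set $X$ of right limits consists of the cluster points of $(\sigma^nr)_{n\ge0}$, so it is compact and $\sigma X=X$. Write
\[
\Pi_0(x)=1,\qquad\Pi_k(x)=x_0x_1\cdots x_{k-1}.
\]

\subsection{Sufficiency of weak regularity}
For $h\in C(\Omega)$, let $D(h)=\sum_{n\ge0}h(\sigma^nr)E_n$. We denote the homogeneous parts of a polynomial $p$ by $p^{(k)}$. By \eqref{eq:weights},
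\begin{equation}\label{eq:cov}
D(h)S_i=S_iD(h\circ\sigma),\qquad M_p=\sum_kp^{(k)}(S)D(\Pi_k^{1/2}).
\end{equation}

Fix a unital $*$-representation $\pi$ of $\cB(\cH)$ on $\cK$ and a Montel sequence $(p_n)$ with $\|p_n\|_\infty\le1$. Since $p_n\to0$ weakly in $\cH$, so does $p_n^{(k)}$ for each $k$. By the last estimate in \eqref{eq:S},
\begin{equation}\label{eq:hom}
\pi\big(p_n^{(k)}(S)\big)\to0\quad\text{weak-}*\text{ as }n\to\infty,\text{ for each }k.
\end{equation}

Let $\cK_0$ be the closed span of the ranges of the projections $\pi(E_m)$. It reduces all $\pi(S_i)$ and $\pi(D(h))$. The operator $E_lM_{p_n}E_m$ vanishes for $l<m$, and otherwise it is a fixed multiple of $p_n^{(l-m)}(S)E_m$. So \eqref{eq:hom} shows that
\begin{equation}\label{eq:K0}
\pi(M_{p_n})|_{\cK_0}\to0\quad\text{weak-}*.
\end{equation}

Let $T_i$, $U_i$ and $\rho(h)$ be the restrictions of $\pi(M_{z_i})$, $\pi(S_i)$ and $\pi(D(h))$ to $\cK_0^\perp$. If an operator $Y$ commutes with all $E_m$ and $\|YE_m\|\to0$, then $\pi(Y)$ vanishes on $\cK_0^\perp$. This has two consequences. First, by \eqref{eq:S}, the $U_i$ are normal and $\sum U_iU_i^*\le I$. In particular,
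\[
\|p^{(k)}(U)\|\le\|p^{(k)}\|_\infty\le\|p\|_\infty.
\]
Second, $\rho(h)=0$ if $h$ vanishes on $X$. By the spectral theorem, $\rho$ extends to the bounded Borel functions on $X$. The first identity in \eqref{eq:cov} passes to this extension, and we obtain
\begin{equation}\label{eq:cov2}
\rho(h)U_i=U_i\rho(h\circ\sigma),\qquad p(T)=\sum_kp^{(k)}(U)\rho(\Pi_k^{1/2}).
\end{equation}

The main step is to split $p(T)$ according to the number of visits to a set, as in the construction of first return maps in ergodic theory.

\begin{lem}\label{lem:return}
Let $Y\subset X$ be a Borel set and let $0<c<1$. Suppose that $\Pi_k(x)\le c$ whenever $k\ge1$ and $x,\sigma^kx\in Y$. Then $\rho(1_Y)p_n(T)\to0$ weak-$*$.
\end{lem}

\begin{proof}
For $l\ge0$, let $Z_l$ be the set of $x\in X$ whose orbit $x,\sigma x,\dots$ first enters $Y$ at time $l$. Let $Z_\infty$ be the set of $x$ whose orbit never enters $Y$. These sets partition $X$ and $(p_n(T))$ is bounded, so it suffices to show that $\rho(1_Y)p_n(T)\rho(1_{Z_l})\to0$ weak-$*$ for each $l\le\infty$. By \eqref{eq:cov2},
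\[
\rho(1_Y)p(T)\rho(1_{Z_l})=\sum_kp^{(k)}(U)\rho\big(\Pi_k^{1/2}1_{Z_l\cap\sigma^{-k}Y}\big).
\]
This vanishes for $l=\infty$, so fix $l<\infty$. Let $Z_{m,k}$ be the set of $x\in Z_l\cap\sigma^{-k}Y$ for which exactly $m$ of the points $x,\dots,\sigma^{k-1}x$ lie in $Y$. Then the operator above equals $\sum_{m\ge0}C_m(p)$, where
\[
C_m(p)=\sum_kp^{(k)}(U)\rho\big(\Pi_k^{1/2}1_{Z_{m,k}}\big).
\]

Fix $m$. The sets $Z_{m,k}$, $k\ge0$, are pairwise disjoint. So are the sets $\sigma^kZ_{m,k}$. Indeed, if $y\in\sigma^kZ_{m,k}$, then $k-l$ is the time of the $m$-th return of $y$ to $Y$ under $\sigma^{-1}$, and so $y$ determines $k$. By \eqref{eq:cov2}, the $k$-th term of $C_m(p)$ maps the range of $\rho(1_{Z_{m,k}})$ into the range of $\rho(1_{\sigma^kZ_{m,k}})$, and it vanishes on the orthogonal complement. The norm of $C_m(p)$ is therefore the largest of the norms of its terms. On $Z_{m,k}$, splitting the product at the visits to $Y$ gives $\Pi_k\le\gamma^lc^m$. Hence
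\begin{equation}\label{eq:geom}
\|C_m(p_n)\|\le\gamma^{l/2}c^{m/2}\qquad\text{for all }n.
\end{equation}
For each $k$, we have $C_m(p_n)\rho(1_{Z_{m,k}})\to0$ weak-$*$ by \eqref{eq:hom}. Since $C_m(p_n)$ is bounded in $n$ and vanishes on the complement of the ranges of these projections, $C_m(p_n)\to0$ weak-$*$. By \eqref{eq:geom}, we may sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
For $V$ in a countable base of $X$ and rational $c\in(0,1)$, let
\[
Y_{V,c}=\{x\in V:\Pi_k(x)\le c\text{ whenever }k\ge1\text{ and }\sigma^kx\in V\}.
\]
These Borel sets satisfy the hypothesis of Lemma \ref{lem:return}. If $x\in X$ lies in none of them, then there are $n_j\ge1$ with $\sigma^{n_j}x\to x$ and $\liminf\Pi_{n_j}(x)\ge1$. If $n_j\to\infty$, then $x$ is persistent. Otherwise, $\sigma^nx=x$ and $\Pi_n(x)\ge1$ for some $n\ge1$, and the multiples of $n$ show that $x$ is persistent.

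By weak regularity, the countably many sets $Y_{V,c}$ thus cover $X\setminus\{\one\}$. Lemma \ref{lem:return} gives $\rho(1_{X\setminus\{\one\}})p_n(T)\to0$ weak-$*$. On the other hand, since $\one$ is fixed by $\sigma$ and $\Pi_k(\one)=1$, \eqref{eq:cov2} gives
\[
\rho(1_{\{\one\}})p_n(T)=p_n(U)\rho(1_{\{\one\}}),
\]
which is a contraction. Together with \eqref{eq:K0}, this establishes \eqref{eq:test}, so Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{Necessity of weak regularity}
For the converse, we construct a representation from a set of finite sums of return times. Such sets are familiar from topological dynamics \cite{Fur}, and the construction is in the spirit of Glimm's \cite{Glimm}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $(a_n)$ is almost increasing, $\cH$ is admissible and $(z_1^n)$ is a Montel sequence. One direction is Theorem \ref{thm:main}(b). For the other, let $x\ne\one$ be a persistent right limit, with associated sequence $(n_j)$.

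We have $x_k>0$ for all $k\ge0$, because $\Pi_{n_j}(x)>0$ for large $j$. By recurrence, $x_k\ne1$ for some $k\ge0$. The identity $\Pi_n(\sigma^kx)=\Pi_n(x)\Pi_k(\sigma^nx)/\Pi_k(x)$ shows that $\sigma^kx$ is persistent as well. So we may assume that $x_0\ne1$.

Let $W$ be the weighted shift $We_k=x_k^{1/2}e_{k+1}$ on $\ell^2(\bN_0)$. The closed span of $\{z_1^n:n\ge m\}$ is semi-invariant for $M_z$. The compression of $M_z$ to it is equivalent to $(W_m,0,0,\dots)$, where $W_m$ is the shift with weights $(r_{m+k}^{1/2})_{k\ge0}$. A subsequence of $(W_m)$ converges strongly to $W$. Hence the calculus of $(W,0,0,\dots)$ is completely contractive for the multiplier norm.

Fix $0<\varepsilon<|\log x_0|$. Passing to a subsequence inductively, and writing $s_j=n_1+\dots+n_{j-1}$, we can arrange that
\[
n_j>s_j,\qquad\Pi_{n_j}(x)\ge\tfrac14,\qquad\sum_{k=0}^{s_j}\Big|\log\frac{x_{k+n_j}}{x_k}\Big|\le\varepsilon2^{-j}.
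\]
For finite sets $I\subset\bN$, the sums $n_I=\sum_{i\in I}n_i$ are distinct. If $j=\max I$ and $I'=I\setminus\{j\}$, then $n_{I'}\le s_j$ and $\Pi_{n_I}(x)=\Pi_{n_j}(x)\Pi_{n_{I'}}(\sigma^{n_j}x)$. Induction on $\max I$ therefore gives
\begin{equation}\label{eq:sums}
\Big|\log\frac{x_{n_I}}{x_0}\Big|\le\varepsilon,\qquad
\Big|\log\Pi_{n_I}(x)-\sum_{i\in I}\log\Pi_{n_i}(x)\Big|\le\varepsilon.
\end{equation}
Consequently, for any $j\notin I$,
\[
\langle W^{n_j}e_{n_I},e_{n_I+n_j}\rangle=\Big(\frac{\Pi_{n_I+n_j}(x)}{\Pi_{n_I}(x)}\Big)^{1/2}\ge\frac{e^{-\varepsilon}}2.
\]
Consider the unit vectors $\xi_l=2^{-l/2}\sum_{I\subset\{1,\dots,l\}}e_{n_I}$. All matrix entries of $W$ are non-negative, so $\langle W^{n_j}\xi_l,\xi_l\rangle\ge e^{-\varepsilon}/4$ for $j\le l$. Choose a continuous real function $g$ with $g(1)=0$ and $g=1$ on $[e^{-\varepsilon}x_0,e^\varepsilon x_0]$. Since $W^*We_k=x_ke_k$, the first estimate in \eqref{eq:sums} gives $g(W^*W)\xi_l=\xi_l$.

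Take a weak-$*$ cluster point of the vector states of $\cB(\ell^2(\bN_0))$ given by the $\xi_l$. Let $\pi$ be its GNS representation, with cyclic vector $\xi$. The tuple $T=(\pi(W),0,0,\dots)$ has a completely contractive calculus, and
\[
g(T_1^*T_1)\xi=\xi,\qquad\langle T_1^{n_j}\xi,\xi\rangle\ge e^{-\varepsilon}/4\quad\text{for all }j.
\]
Write $T=T_{cnu}\oplus U$. Since $U_1$ is unitary, $g(U_1^*U_1)=0$, so $\xi$ lies in the space of $T_{cnu}$. As $(z_1^{n_j})$ is a Montel sequence, $T_{cnu}$ is not $\Mult(\cH)$-absolutely continuous.
\end{proof}

\begin{rem}\label{rem:algebra}
Some growth assumption is needed in Theorem \ref{thm:sharp}. Let $d=1$, and let $(n+1)^2a_n$ equal $1$ for even $n$ and $2$ for odd $n$. Then $\cH$ is not weakly regular. But $\cH=\{f:f'\in H^2\}$ is an algebra, so its norm is equivalent to the multiplier norm. Montel sequences therefore tend to $0$ weakly in $A(\cH)$, and \eqref{eq:dual} holds.
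\end{rem}

\subsection{Two further obstructions}
One might hope that the conclusion of Corollary \ref{cor:general}(b), which is invariant under equivalent renorming, holds for all unitarily invariant spaces. It does not, even if the ratios $a_n/a_{n+1}$ are arbitrarily close to $1$.

\begin{exa}\label{exa:ternary}
Let $d=1$ and $t>1$. Let $\Gamma$ be the set of non-negative integers whose ternary digits are all $0$ or $1$, and put $a_n=t^{-2|\Gamma\cap[0,n)|}$. Then $1\le a_n/a_{n+1}\le t^2$, and $\sum a_nz^n$ has radius of convergence $1$. In the basis $(e_m)$ of normalized monomials, $M_z$ is the shift with weight $t$ on $\Gamma$ and weight $1$ elsewhere.

The set $\Gamma$ meets only $2^j$ residue classes modulo $3^j$. So an interval $[m,m+3^j)$ contains at most $2^j$ points of $\Gamma$. It contains exactly $2^j$ if $m\in\Gamma$ and the digit of $3^j$ in $m$ is $0$. Hence $p_j=t^{-2^j}z^{3^j}$ has multiplier norm $1$, and $M_{p_j}e_m=e_{m+3^j}$ for these $m$. The unit vectors $\xi_l=2^{-l/2}\sum_{m\in\Gamma\cap[0,3^l)}e_m$ thus satisfy $\langle M_{p_j}\xi_l,\xi_l\rangle\ge1/2$ for $j<l$.

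As in the preceding proof, we obtain $T=\pi(M_z)$ and $\xi$ with $\langle p_j(T)\xi,\xi\rangle\ge1/2$ for all $j$. But $(p_j)$ is a Montel sequence with $\|p_j\|_\infty\to0$. So $T$ has a completely contractive calculus and is not similar to the direct sum of a $\Mult(\cH)$-absolutely continuous operator and a unitary.
\end{exa}

Regularity is a Borel condition on $(a_n)$, as is any condition built from countably many limits, sums and inequalities. No such condition can replace weak regularity in Theorem \ref{thm:sharp}.

\begin{prop}\label{prop:borel}
Fix $d$. The set of sequences $(a_n)$ with values in $\{1,2\}$ and $a_0=1$ whose space has the Sz.-Nagy--Foias property is not Borel in the product topology.
\end{prop}

\begin{proof}
Every right limit of $(a_n/a_{n+1})$ has the form $x_k=u_k/u_{k+1}$, where $u\in\{1,2\}^{\bZ}$ is a limit of translates $(a_{m_j+k})_k$ with $m_j\to\infty$. If $x\ne\one$, then $u$ is non-constant and is determined by $x$. Moreover, $\Pi_n(x)=u_0/u_n$. By Theorem \ref{thm:sharp}, the property fails if and only if some non-constant such $u$ is recurrent, meaning that $\sigma^{n_j}u\to u$ for some $n_j\to\infty$.

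Enumerate the finite sequences of natural numbers as $w_1,w_2,\dots$. For a tree $\cT$ on $\bN$, let $\Gamma$ be the set of sums $\sum_{i\in I}4^i$, where $I$ is finite (possibly empty) and $\{w_i:i\in I\}$ is a chain in $\cT$. Put $a_n=1$ for $n\in\Gamma$ and $a_n=2$ otherwise. The map $\cT\mapsto(a_n)$ is continuous, and the trees with an infinite branch do not form a Borel set \cite[Theorem 27.1]{Kechris}. So it suffices to show that a non-constant recurrent $u$ exists if and only if $\cT$ has an infinite branch.

If $\cT$ has an infinite branch, then $\Gamma$ contains all finite sums from an infinite set. By Galvin's theorem, $\Gamma\setminus\{0\}$ then belongs to an idempotent ultrafilter $\mathcal U$ on $(\bN,+)$ \cite[Theorem 5.12]{HS}. Put $u_k=\lim_{n\to\mathcal U}a_{n+k}$. Idempotence gives $\lim_{n\to\mathcal U}\sigma^nu=u$. We have $u_0=1$, and $u_1=2$ because $\Gamma\subset4\bZ$.

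Conversely, let $u$ be non-constant and recurrent. After a shift, $u_0=1$. By recurrence, we can choose $n_1<n_2<\cdots$ inductively so that $u_{n_I}=1$ for all finite $I$. For each $l$, there is then an $m$ with $m+n_I\in\Gamma$ for all $I\subset\{1,\dots,l\}$. Each $n_i$, $i\le l$, is the difference of $m+n_1+\dots+n_l$ and another element of $\Gamma$. So it has an expansion in base $4$ with digits $0,\pm1$, and such expansions are unique. The set $I_i$ of positions of the digit $+1$ in $n_i$ consists of positions of non-zero digits of $m+n_1+\dots+n_l$. Hence $I_1\cup\dots\cup I_l$ indexes a chain in $\cT$ for every $l$. Since $n_i\to\infty$, the union of all $I_i$ is infinite, and $\cT$ has an infinite branch.
\end{proof}

\section{Complete Nevanlinna-Pick Kernels}\label{sec:cnp}

A unitarily invariant space is a complete Nevanlinna-Pick space precisely when the coefficients of
\[
\beta(t)=\sum_{n\ge1}b_nt^n=1-\Big(\sum_{n\ge0}a_nt^n\Big)^{-1}
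\]
are non-negative (see \cite[Section 5]{BHM}). In this section, $\cH$ is such a space, and $\sum a_nt^n$ has radius of convergence $1$.

These spaces need not be regular. For example, let $b_{n_j}=2^{-j}$ along a sequence $1=n_1<n_2<\cdots$, and let $b_n=0$ otherwise. The coefficients of the kernel built from $b_{n_1},\dots,b_{n_{j-1}}$ alone tend to $0$. So for $j\ge2$ we can take $n_j$ so large that $a_{n_j-1}\le4^{-j}$, whereas $a_{n_j}\ge2^{-j}$.

Put $b_\alpha=b_{|\alpha|}|\alpha|!/\alpha!$ for $\alpha\ne0$. We write $1/K(T,T^*)\ge0$ if all finite partial sums of $\sum_\alpha b_\alpha T^\alpha T^{*\alpha}$ are at most $I$. The identity $K(z,w)(1-\sum b_\alpha z^\alpha\ol w^\alpha)=1$ shows that the row $(b_\alpha^{1/2}z^\alpha)_\alpha$ is a contractive multiplier. Since $b_1=a_1>0$, it follows that $\cH$ is admissible. It also follows that $1/K(T,T^*)\ge0$ for $T=\pi(M_z)$, whenever $\pi$ is a unital $*$-representation of $\cB(\cH)$.

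The next lemma uses the standard model construction of \cite{MV,AEM}. For regular kernels and $d<\infty$, it is contained in \cite[Theorem 5.4]{CH1}. To avoid regularity, we apply a theorem of Prunaru \cite{Pru}: any commuting family of operators $(Y_j)$, finite or infinite, with $\sum Y_j^*Y_j=I$ in the weak operator topology has a commuting normal extension.

\begin{lem}\label{lem:model}
Let $T$ be a tuple on $\cK$ with $1/K(T,T^*)\ge0$. Then there are a tuple $R$ on a space $\cL$, with $\|p(R)\|\le\|p\|_\infty$ for all polynomials $p$, and an isometry $V:\cK\to(\cH\otimes\cK)\oplus\cL$ such that
\[
p(T)=V^*\big((M_p\otimes I)\oplus p(R)\big)V\qquad\text{for all polynomials }p.
\]
\end{lem}

\begin{proof}
The map $\Psi(Y)=\sum_\alpha b_\alpha T^\alpha YT^{*\alpha}$ is positive and weak-$*$ continuous, with $\Psi(I)\le I$. Let $\Delta=(I-\Psi(I))^{1/2}$, and let $Q$ be the strong limit of the decreasing sequence $\Psi^k(I)$. Then $\Psi(Q)=Q$. Since $\sum_k\beta(t)^k=\sum_na_nt^n$, rearranging positive terms gives
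\[
I-Q=\sum_{k\ge0}\Psi^k(\Delta^2)=\sum_\alpha a_\alpha T^\alpha\Delta^2T^{*\alpha}.
\]
Hence $V_0\xi=\sum_\alpha a_\alpha z^\alpha\otimes\Delta T^{*\alpha}\xi$ defines an operator $V_0:\cK\to\cH\otimes\cK$ with $V_0^*V_0=I-Q$. As $M_{z_i}^*(a_{\alpha+e_i}z^{\alpha+e_i})=a_\alpha z^\alpha$, we have $V_0T_i^*=(M_{z_i}^*\otimes I)V_0$.

Let $\cL$ be the closure of the range of $Q^{1/2}$. The equation $\Psi(Q)=Q$ says that
\[
\|Q^{1/2}\xi\|^2=\sum_\alpha b_\alpha\|Q^{1/2}T^{*\alpha}\xi\|^2.
\]
Since $b_1>0$, the formula $Y_iQ^{1/2}\xi=Q^{1/2}T_i^*\xi$ defines commuting bounded operators on $\cL$, and $\sum_\alpha b_\alpha Y^{*\alpha}Y^\alpha=I$. By Prunaru's theorem, the family $(b_\alpha^{1/2}Y^\alpha)_\alpha$ has a commuting normal extension. In particular, the tuple $Y$ has a commuting normal extension $N$.

For $\eta\in\cL$, let $\mu$ be the spectral measure of $N$ associated with $\eta$. It lives on a product of discs, and $\int|p|^2\,d\mu=\|p(Y)\eta\|^2$ for all polynomials $p$. Iterating the identity $\sum b_\alpha Y^{*\alpha}Y^\alpha=I$ gives
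\[
\int\beta(\|z\|^2)^k\,d\mu(z)=\|\eta\|^2\qquad\text{for all }k\ge1,
\]
where $\|z\|$ and $\beta$ may take the value $\infty$. Thus $\beta(\|z\|^2)\le1$ almost everywhere. If $\beta(t)\le1$ for some $t>1$, then $\sum a_ns^n=\sum\beta(s)^k$ would converge for all $0\le s<t$, contrary to our assumption. So $\mu$ is concentrated on $\ol{\bB_d}$, and $\|p(Y)\|\le\|p\|_\infty$. The same estimate holds for the tuple $R_i=Y_i^*$.

Finally, $V\xi=(V_0\xi,Q^{1/2}\xi)$ is an isometry with $VT_i^*=\big((M_{z_i}\otimes I)\oplus R_i\big)^*V$, and the formula for $p(T)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(c)}]
Apply Lemma \ref{lem:model} to $T=\pi(M_z)$. Then \eqref{eq:test} holds with
\[
Y_n=V^*\big((M_{p_n}\otimes I)\oplus0\big)V,\qquad Y_n'=V^*\big(0\oplus p_n(R)\big)V,
\]
and Theorem \ref{thm:criterion} applies.
\end{proof}

We conclude with a version of \cite[Corollary 5.2]{BHM} that requires neither regularity nor finite dimension.

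\begin{cor}
Let $\cH$ be as in Theorem \ref{thm:main}\textup{(c)}, and let $T=T_{cnu}\oplus U$ be a tuple on a separable Hilbert space with $1/K(T,T^*)\ge0$. Then $T$ is $\Mult(\cH)$-absolutely continuous if and only if the scalar spectral measure of $U$ is $\Mult(\cH)$-Henkin.
\end{cor}

\begin{proof}
By Lemma \ref{lem:model}, $T$ satisfies von Neumann's inequality for $\cH$. Now combine Theorem \ref{thm:main}(c) with Corollary \ref{cor:general}(a).
\end{proof}

\end{document}
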